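# On the troughs and peaks of finite-size Lyapunov spectra in multiscale systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitchell and Gottwald observed troughs and peaks in the finite size Lyapunov exponent (FSLE) spectrum of a chaotically driven double well, and explained them heuristically by slow and fast regimes. We derive both features rigorously. The spectrum of their Lorenz-driven system converges to that of two independent diffusions. For weak noise we obtain this limit in closed form, prefactors included, which gives the location and depth of the trough. The trough is asymmetric, and its right flank is not governed by the stationary density of the separation. For a slow variable driven by a Lorenz-type map, we show that peaks arise from nearly quantized steps and need no persistence of the fast regimes. Beyond the first few steps they lie at odd multiples of the step size, with a universal profile given by a Jacobi elliptic function.

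> A forecast error does not grow at a single rate. If the slow variables switch between regimes, errors of one size may stall while errors of another size outrun the maximal Lyapunov exponent. To use such features as diagnostics one must know what sets their positions and heights. Here both are computed from the equations of motion.

## I. Introduction

The FSLE of Aurell et al. [1] and Boffetta et al. [2] assigns a growth rate to each error size; see [3] for a review. Later work has examined its definition and its discontinuities [4,5], and its scaling ranges in turbulence [6].

Mitchell and Gottwald [7] found numerically that regimes make the spectrum non-monotonic. They located the large-scale trough by a criterion based on the stationary density of two independent trajectories, with a tolerance chosen to fit the data. They associated its depth with the autocorrelation time. They attributed the small-scale peaks to lobe switches of the fast Lorenz system, and placed them at successive multiples of the step made by the slow variable in one fast revolution. We know of no subsequent derivation of either feature.

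Two bodies of rigorous work are close to this question. Deterministic homogenization gives convergence in law on bounded time intervals [8,9], and has been used to discuss chaotic versions of Kramers' law [10]. The FSLE, however, requires convergence of unbounded mean times. Metastability theory gives the leading asymptotics of mean exit times [11,12], also for boundaries near a saddle [13]. This essentially covers the left flank of the trough. On the right flank the FSLE depends on a difference of two mean exit times that is exponentially smaller than either of them.

We compute this difference directly, using the potential theory of [11]. An Agmon distance appears, as in tunnelling [14] and in exit-point problems [15]. For the peaks we adapt the classical link between Wald's identity and the overshoot [16] to a chaotic sum at the crossover from lattice to non-lattice behaviour. Hyperbolic secant laws and Jacobi functions also occur together in Budd's work on winding angles [17].

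Section II fixes the definition of the FSLE and Section III introduces the models. The results are stated in Section IV and proved in Section V. Section VI discusses their scope.

## II. Finite size Lyapunov exponents

Let $x,x'$ be the slow components of two trajectories, and let $\tau(\delta)$ be the first time at which $|x-x'|=\delta$. For an amplification factor $1<r<2$, the FSLE is

$$
\lambda(\delta)=\frac{\ln r}{M(r\delta)-M(\delta)},\qquad M(\delta)=\mathbb E\,\tau(\delta). \tag{1}
$$

We write $a\sim b$ for $a/b\to1$. The letter $C$ denotes constants that may change from line to line.

## III. The models

The slow potential is $V(x)=(x^2-1)^2/4$, with barrier height $H=1/4$.

### A. Fast Lorenz-63 subsystem

The model of [7] is

$$
\dot x=x-x^3+\frac k\varepsilon\,y_2,\qquad y(t)=\varphi_{t/\varepsilon^2}\,y(0), \tag{2}
$$

where $\varphi_t$ is the classical Lorenz flow, with SRB measure $\mu$. We use two published facts.

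* **(H1)** There is $c_1>0$ such that $|\operatorname{Cov}_\mu(f,g\circ\varphi_t)|\le Ce^{-c_1t}\|f\|_{\rm Lip}\|g\|_{\rm Lip}$ for Lipschitz $f,g$ [18].
* **(H2)** Under $\mu$, the process $W_\varepsilon(t)=(k/\varepsilon)\int_0^ty_2\,ds$ converges weakly to $\sigma W$, where $W$ is a Brownian motion and $\sigma$ is proportional to $k$ [8,19].

We assume $\sigma>0$. The numerical value in [7] is $\sigma^2=0.113$ for $k=4/90$.

The initial fast pair $(y,y')$ has a fixed law $\mu_0\le C\mu\times\mu$. For example, $\mu_0$ may be $\mu\times\mu$ conditioned on $|y-y'|<\delta_0$, for any $\delta_0>0$. Independently, $x(0)=x'(0)$ has the density $\hat\rho\propto e^{-2V/\sigma^2}$. We call the resulting spectrum $\lambda_\varepsilon$.

### B. Fast Lorenz-type map with nearly quantized steps

To study the peaks we let each fast revolution last a time $T_f=\varepsilon^2$. Let $\mathcal T$ map each of $[-1,0]$ and $[0,1]$ onto $[-1,1]$ by a uniformly expanding $C^2$ branch. The sign of $y_n=\mathcal T^ny_0$ labels the lobe. With step size $\Delta=k\varepsilon$, consider

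$$
\dot x=x-x^3+\frac{\Delta}{T_f}\bigl(\operatorname{sgn}y_n+\alpha\psi(y_n)\bigr),\qquad nT_f\le t<(n+1)T_f. \tag{3}
$$

Here $\psi$ is Lipschitz on each branch, and the small parameter $\alpha$ measures the irregularity of the steps.

We normalize the Green–Kubo covariance matrix of $(\operatorname{sgn},\psi)$ to be $\sigma_0^2$ times the identity, with $\sigma_0>0$. Any nondegenerate matrix can be brought to this form by redefining $k$, $\alpha$ and $\psi$. The points $y_0,y_0'$ are independent and uniform in a common cylinder of arbitrary depth $n_0$, and $x(0)=x'(0)$ is bounded.

### C. Reduced stochastic dynamics of a pair

Let $X,X'$ solve

$$
dX=(X-X^3)\,dt+\sigma\,dW \tag{4}
$$

with independent noises and a common initial value of density $\hat\rho$. We call their spectrum $\lambda_\sigma$ and put $h=\sigma^2/2$.

## IV. Non-monotonicity of FSLE spectra: results

**Theorem 1.** *For the Lorenz-driven system (2), $\lambda_\varepsilon\to\lambda_\sigma$ locally uniformly on $(0,\infty)$ as $\varepsilon\to0$.*

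To describe $\lambda_\sigma$, define

$$
\Gamma(\delta)=\begin{cases}\dfrac{\delta^2(2-\delta^2)}4,&0<\delta\le1,\\[2mm] \dfrac{\delta(4-\delta^2)^{3/2}}{12\sqrt3},&1\le\delta<2,\end{cases}
\qquad
A(\delta)^2=\begin{cases}\dfrac{\pi(4-3\delta^2)}{32},&\delta<1,\\[2mm] \dfrac{2\pi}{\delta\sqrt{3(4-\delta^2)}},&\delta>1,\end{cases}
$$

and

$$
P(\delta)=\frac{\sqrt h\,A(\delta)}{|\Gamma'(\delta)|}\,e^{\Gamma(\delta)/h},\qquad \tau_K=\frac\pi{\sqrt2}\,e^{H/h}.
$$

The function $\Gamma$ increases up to $\Gamma(1)=H$ and then decreases. Hence $\Gamma(\delta)=\Gamma(r\delta)$ has a unique solution $\delta_*\in(1/r,1)$.

**Theorem 2 (the trough).** *Let $h\to0$ in (4).*

*(a) Locally uniformly in each of the three cases,*

$$
M(\delta')-M(\delta)\sim\begin{cases}P(\delta'),&0<\delta<\delta'<1,\\ \tau_K,&0<\delta<1<\delta'<2,\\ P(\delta),&1<\delta<\delta'<2.\end{cases} \tag{5}
$$

*(b) Let $\delta_{\rm S}$ minimize $\lambda_\sigma$ over a compact interval in $(0,2/r)$ whose interior contains $\delta_*$. Then*

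$$
\lambda_\sigma(\delta_{\rm S})\sim\frac{\ln r}{\tau_K},\qquad
\delta_{\rm S}=\delta_*+h\,\frac{\ln\bigl(rA(r\delta_*)/A(\delta_*)\bigr)}{\Gamma'(\delta_*)-r\Gamma'(r\delta_*)}+o(h). \tag{6}
$$

Taking $\delta'=r\delta$ in (5) gives the left flank, the floor and the right flank of the trough. By Theorem 1, the same formulas describe the Lorenz-driven system when first $\varepsilon\to0$ and then $k\to0$.

For the peaks, measure the separation in (3) in units of $2\Delta$ and set

$$
\Lambda(s)=\lim_{\varepsilon\to0}T_f\,\lambda(2\Delta s).
$$

We show below that this limit exists outside a countable set of $s$, and we extend it to all $s$. For $u>0$ define

$$
D_u(t)=1+2\sum_{j\ge1}\frac{\cos2\pi jt}{\cosh2\pi ju}=\frac{2\mathbf K}{\pi}\operatorname{dn}(2\mathbf Kt). \tag{7}
$$

The Jacobi function dn and its quarter period $\mathbf K$ have nome $e^{-2\pi u}$ [20, Eq. 22.11.3].

**Theorem 3 (the peaks).** *Let $\alpha\to0$ in (3).*

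*(a) Fix $r$ and $s$ with $s,rs\notin\mathbb Z$. If $[s,rs]$ contains no integer, then*

$$
\Lambda(s)\to\frac{\ln r}{(r-1)s}. \tag{8}
$$

*Otherwise $\Lambda(s)$ has a limit that is at most $\ln r/((r-1)s+c_0)$, where $c_0>0$ depends only on $\mathcal T$.*

*(b) If $\alpha s\to u\in(0,\infty)$ and $(r-1)s\to w\in(0,\infty)$, then*

$$
\Lambda(s)\sim\frac{\sigma_0^2}{4s^2}\left(\frac1w\int_s^{s+w}D_u(t)\,dt\right)^{-1}. \tag{9}
$$

*For $w<1$, the last factor has exactly one maximum per period. It is attained when $s+w/2$ is a half-integer, that is, when $(1+r)\delta/2$ is an odd multiple of $\Delta$.*

Part (a) gives peaks on the windows

$$
2m\Delta<\delta<2(m+1)\Delta/r,\qquad m\in\mathbb Z,\quad 0\le m<1/(r-1).
$$

In the first window, (8) exceeds the maximal Lyapunov exponent of $\mathcal T$ by an arbitrarily large factor when $s$ is small. In (9), the factor $\sigma_0^2/4s^2$ is the smooth diffusive spectrum. The modulation around it depends on $\mathcal T$ and $\psi$ only through $u$.

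## V. Non-monotonicity of FSLE spectra: theory

### A. FSLE spectra in the homogenization limit

We prove Theorem 1. Applying (H1) in each variable in turn shows that the product flow, again written $\varphi_t$, satisfies (H1) for $\mu\times\mu$. In particular it is ergodic.

**Convergence in law.** By (H2), $\mathbf W_\varepsilon=(W_\varepsilon,W_\varepsilon')$ converges under $\mu\times\mu$ to $\sigma$ times a planar Brownian motion. The same holds under $\mu_0$, by Eagleson's argument [21]. Indeed, shifting the initial point by a fast time $t$ changes $\mathbf W_\varepsilon$ by $O(\varepsilon t)$. So $\mu_0$ may be replaced by its time average over $[0,t]$, whose density tends to $1$ in $L^1$ as $t\to\infty$.

The slow paths depend continuously on the driving paths, and the limiting separation crosses a level as soon as it reaches it. Thus $\tau(\delta)$ converges in law to the separation time of (4).

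**Uniform integrability.** Consider driving increments $(\omega_1,\omega_2)$ on a time window $[0,2]$. If $\sup|\omega_2|<1$, the cubic drift brings $x'$ into a fixed bounded set throughout $[1,2]$, whatever its initial value. If also $|x-x'|<\delta$ on the window, then $x$ is bounded on $[1,2]$. The slow equation then gives $|\omega_1(2)-\omega_1(1)|\le b_1$ for some $b_1=b_1(\delta)$. Therefore the open set

$$
O=\{\sup|\omega_2|<1,\ |\omega_1(2)-\omega_1(1)|>b_1\}
$$

forces the separation to reach $\delta$, from every slow state. Since $O$ has positive Wiener measure, there is a Lipschitz functional with values in $[0,1]$ that equals $1$ off $O$ and has Wiener mean less than $1$.

Let $L$ be a Lipschitz constant of the Lorenz field on a ball containing the attractor. Fix $K\ge2$ with $c_1K\ge3L+1$. Multiply the functional over $n$ consecutive windows, with $n$ so large that the product has Wiener mean below $K^{-2}/4$. Evaluated on $\mathbf W_\varepsilon$, this product is a function $F$ of the initial fast pair. For small $\varepsilon$,

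$$
\int F\,d(\mu\times\mu)\le K^{-2}/2,\qquad \|F\|_{\rm Lip}\le Ce^{LN},\qquad N=2n/\varepsilon^2.
$$

Put $F_j=\prod_{i=1}^jF\circ\varphi_{K^iN}$. Then $\|F_j\|_{\rm Lip}\le C(j+1)e^{2LK^jN}$, and (H1) gives

$$
\int F_{j+1}\le\tfrac12K^{-2}\int F_j+C(j+1)e^{-K^jN}.
$$

For small $\varepsilon$ the last term is at most $K^{-2j-2}/2$ for all $j\ge0$. By induction $\int F_j\le K^{-2j}$. The event $\tau(\delta)>2n(K^j+1)$ implies $F_j=1$. Hence $\mathbb P(\tau(\delta)>t)\le Ct^{-2}$, uniformly in small $\varepsilon$.

It follows that the means $M(\delta)$ converge. They are monotone in $\delta$, and their limit is continuous and strictly increasing. The convergence is therefore locally uniform, and (1) gives the theorem. ∎

### B. FSLE spectra for slow regimes

We prove Theorem 2. Fix $0<\delta<\delta'<2$, both different from $1$. All estimates are locally uniform in these parameters.

The pair $Z=(X,X')$ has generator $\mathcal L=h\nabla^2-\nabla U\cdot\nabla$, where $U(\xi,\eta)=V(\xi)+V(\eta)$. It is reversible for $dm=e^{-U/h}d\xi\,d\eta$. In the coordinates $c=(\xi+\eta)/2$ and $d=\xi-\eta$, its Dirichlet form is

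$$
\mathcal E(f)=h\int\bigl(2f_d^2+\tfrac12f_c^2\bigr)\,dm.
$$

The problem is even in both $c$ and $d$.

Let $B$ consist of the two closed discs of radius $h$ about $\pm(1,1)$, and let $T_B$ be its hitting time. Define

$$
p_\delta(z)=\mathbb P_z(T_B<\tau(\delta)),\qquad \operatorname{cap}(\delta)=\mathcal E(p_\delta),\qquad \theta=T_B\wedge\tau(\delta'),
$$

with $p_\delta=0$ for $|d|\ge\delta$.

We use two standard small-noise estimates for the scalar equation (4), cf. [22].

* **(F1)** For each $\gamma>0$ there is $t_\gamma$ such that, for small $h$ and from every starting point, $X_{t_\gamma}$ lies within $h/2$ of $\pm1$ with probability at least $e^{-\gamma/h}$.
* **(F2)** Let $\kappa>0$ and let $\gamma$ be small enough. Started at $x>0$, the process stays within $\kappa$ of the interval between $x$ and $1$ up to time $e^{\gamma/h}$, with probability tending to $1$. This holds locally uniformly in $x$.

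The two minima $\pm(1,-1)$ of $U$ lie outside the strip $|d|\le\delta'$. So (F1), independence and the Markov property give, for all $\gamma,a>0$,

$$
\sup_z\mathbb E_z\theta\le e^{o(1/h)},\qquad \sup_z\mathbb P_z(\theta>e^{\gamma/h})=o(e^{-a/h}). \tag{10}
$$

Together with (F2), this shows that $p_\delta\to1$ near $\pm(1,1)$. Since $V''(\pm1)=2$, we obtain

$$
\int p_\delta\,dm\sim2\pi h. \tag{11}
$$

**The return probability.** Choose a smooth even cutoff $0\le\chi\le1$ that equals $1$ for $|x|\le1-2\sqrt h$, vanishes for $|x|\ge1-\sqrt h$, and satisfies $|\chi'|\le C/\sqrt h$. Put

$$
q(x)=\frac1N\int_{-\infty}^x\chi e^{V/h},\qquad N=\int\chi e^{V/h}\sim\sqrt{2\pi h}\,e^{H/h}.
$$

Then $q(-x)=1-q(x)$. Moreover, $q\to1$ for $x>0$, and $q\sim he^{V/h}/(NV')$ for $-1<x<0$.

In the quadrant $c\ge0$, $0\le d<2$, define

$$
\Phi=\begin{cases}V(\xi)+V(\eta),&\eta\ge0,\\ V(\xi)+2H-V(\eta),&\eta\le0.\end{cases}
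$$

**Lemma 1.** *Let $\omega=p_{\delta'}^2e^{-U/h}$. Then $\omega\le e^{(o(1)-\Phi)/h}$ uniformly in the quadrant. Moreover, $p_{\delta'}\sim q(\eta)$ uniformly on compact subsets of*

$$
\Omega=\{\xi\ge1,\ -1<\eta\le1,\ \xi-\eta<\delta'\}.
$$

*Proof.* We have $|hq''-V'q'|=h|\chi'|e^{V/h}/N\le Ce^{-H/h}$. For small $\gamma>0$ put

$$
\tilde q=q+e^{(2\gamma-H)/h},\qquad Q=\tilde q(\xi)\tilde q(\eta)+\tilde q(-\xi)\tilde q(-\eta).
$$

Then $\mathcal LQ\le Ce^{-2\gamma/h}Q$, and $Q\ge1$ on $B$. Optional stopping gives $\mathbb P_z(T_B\le e^{\gamma/h})\le(1+o(1))Q(z)$. Since $Q\ge e^{-2H/h}$, (10) yields $p_{\delta'}\le(1+o(1))Q$.

In the quadrant $\xi\ge|\eta|$, so $Q\le3\tilde q(\eta)$. As $\gamma$ is arbitrary, this proves the first claim. On a compact subset of $\Omega$ we have $Q\sim q(\eta)$ for small $\gamma$, which is the required upper bound there.

For the lower bound take $\kappa$ small. The probability that $X'$ hits $1$ before $\eta-\kappa$ is

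$$
\frac{\int_{\eta-\kappa}^{\eta}e^{V/h}}{\int_{\eta-\kappa}^{1}e^{V/h}}\ge(1-o(1))\,q(\eta).
$$

Indeed, for $\eta\le\kappa/2$ the numerator is asymptotic to $Nq(\eta)$ and the denominator is at most $(1+o(1))N$. For $\eta\ge\kappa/2$ the ratio tends to $1$.

By (F2), with probability tending to $1$, $X'$ then stays within $\kappa$ of $1$ for a time $e^{\gamma/h}$. Independently, $X$ stays in $[1-\kappa,\xi+\kappa]$ up to time $e^{\gamma/h}$. On these events the separation is at most $\xi-\eta+2\kappa<\delta'$ up to that time. By (10), $B$ has been hit by then, except on an event of negligible probability. ∎

**The cheapest point on the threshold.** On the line $d=\delta$,

$$
\Phi_c=\begin{cases}2c\,(c^2+3\delta^2/4-1),&c\ge\delta/2,\\ \delta\,(3c^2+\delta^2/4-1),&0\le c\le\delta/2.\end{cases}
$$

Hence $\Phi$ has a unique minimizer $c_\delta$ on this line. Write $G(\delta)$ for the minimum. Substitution gives:

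| | $c_\delta^2$ | $G(\delta)$ | $\Phi_{cc}$ at the minimizer |
|---|---|---|---|
| $\delta<1$ | $1-3\delta^2/4$ | $\Gamma(\delta)$ | $4-3\delta^2$ |
| $\delta>1$ | $(4-\delta^2)/12$ | $2H-\Gamma(\delta)$ | $6\delta c_\delta$ |

The minimizer $(\xi_\delta,\eta_\delta)$ lies in the interior of $\Omega$, with $\eta_\delta>0$ for $\delta<1$ and $\eta_\delta<0$ for $\delta>1$. At this point

$$
\beta:=\Phi_d=G'(\delta)=|\Gamma'(\delta)|>0.
$$

For $\delta>1$ we also have $\beta=V'(\xi_\delta)=V'(\eta_\delta)$.

**Lemma 2.** *Let $j=\operatorname{cap}(\delta)-\operatorname{cap}(\delta')$. If $\delta<1$, then*

$$
j\sim\operatorname{cap}(\delta)\sim2\pi h/P(\delta).
$$

*If $\delta>1$, then*

$$
j\sim2\pi h\,P(\delta)/\tau_K^2,\qquad \operatorname{cap}(\delta)\sim2\pi h/\tau_K.
$$

*Proof.* Let $f=1$ on $B$ and $f=0$ for $|d|\ge\delta$, and write $p=p_{\delta'}$. Expanding the gradient gives

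$$
\mathcal E(fp)=h\int|\nabla f|^2\omega+\mathcal E(p,f^2p).
$$

The last term equals $\operatorname{cap}(\delta')$, because $p$ is harmonic off $B$ and $(f^2-1)p$ vanishes on $B$ and for $|d|\ge\delta'$. The Dirichlet principle therefore gives the exact formula

$$
j=\min_f\;h\int\bigl(2f_d^2+\tfrac12f_c^2\bigr)\,\omega, \tag{12}
$$

with minimizer $f=p_\delta/p_{\delta'}$. We claim that

$$
j\sim8\beta\int_0^\infty\omega(c,\delta)\,dc. \tag{13}
$$

*Upper bound.* For small $\kappa$, take $f=1$ on $|d|\le\delta-\kappa$, and

$$
f=\frac{1-e^{-\beta(\delta-|d|)/h}}{1-e^{-\beta\kappa/h}}\qquad\text{for }\delta-\kappa\le|d|\le\delta.
$$

In the first quadrant, the phase $\Phi+2\beta(\delta-d)$ has its unique minimum over this layer at $(c_\delta,\delta)$, where its $d$-derivative is $-\beta$. By Lemma 1 and Laplace's method, each of the four quadrants contributes asymptotically

$$
2h\,(\beta/h)^2\,(h/\beta)\int_0^\infty\omega(c,\delta)\,dc.
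$$

*Lower bound.* Let $f$ be the minimizer and put

$$
\Pi=[1,\xi_\delta-\kappa/4]\times[\eta_\delta+\kappa/4,1]\subset\Omega.
$$

On $\Pi$, the function $\Phi$ increases in $\xi$ and decreases in $\eta$, so $\max_\Pi\Phi<G(\delta)$. Lemma 1 and the upper bound on $j$ then show that $\int_\Pi|\nabla f|^2$ is exponentially small.

The function $1-f$ vanishes on a quarter disc in $\Pi$ of radius $h$. By the Poincaré and trace inequalities, $1-f$ is exponentially small in $L^2$ on the segment $\{d=\delta-\kappa,\ |c-c_\delta|\le\kappa/4\}\subset\Pi$. For each such $c$, Cauchy–Schwarz gives

$$
\int_{\delta-\kappa}^\delta f_d^2\,\omega\,dd\ \ge\ \frac{f(c,\delta-\kappa)^2}{\int_{\delta-\kappa}^\delta\omega^{-1}dd}\ \sim\ f(c,\delta-\kappa)^2\,\frac{\Phi_d(c,\delta)}{h}\,\omega(c,\delta).
$$

Integrate over $c$. We may replace $f$ by $1$, since $\omega(c,\delta)\le Ch^{-1/2}\int\omega(c,\delta)\,dc$ on this range. Summing over the quadrants proves (13).

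By Lemma 1, at the minimizer $\omega\,e^{G/h}\sim1$ if $\delta<1$, and $\omega\,e^{G/h}\sim h/(2\pi\beta^2)$ if $\delta>1$. The integral in (13) supplies the factor $\sqrt{2\pi h/\Phi_{cc}}$. Inserting the values in the table gives the two formulas for $j$.

*The capacity for $\delta>1$.* The function $Q_0=q(\xi)q(\eta)+q(-\xi)q(-\eta)$ equals $1$ on $B$. Since $|\partial_\xi Q_0|\le q'(\xi)$, and likewise in $\eta$,

$$
\mathcal E(Q_0)\le\frac{2h}N\int e^{-V/h}\sim\frac{4h\sqrt{\pi h}}N\sim\frac{2\pi h}{\tau_K}.
$$

Cutting $Q_0$ off in $\delta-\kappa\le|d|\le\delta$ adds a negligible amount, because $Q_0^2e^{-U/h}\le e^{(o(1)-\Phi)/h}$ and $G(\delta-\kappa)>H$. This gives the upper bound.

Conversely, consider the rectangle $|\xi-1|\le\kappa$, $1-\kappa-\delta\le\eta\le1/2$. On its lower side $p_\delta=0$. On its upper side $p_\delta\to1$, by (F2) and (10). Cauchy–Schwarz on vertical segments bounds its energy below by $(1-o(1))h\sqrt{\pi h}/N$. Its four symmetric copies are disjoint, which gives the matching lower bound.

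Finally, let $\delta<1$ and choose $\delta'>1$. Since $G(\delta)<H$, we have $\operatorname{cap}(\delta')=o(j)$, and so $\operatorname{cap}(\delta)\sim j$. ∎

**Lemma 3.** *We have*

$$
M(\delta')-M(\delta)\sim\frac{2\pi h\,j}{\operatorname{cap}(\delta)\operatorname{cap}(\delta')}. \tag{14}
$$

*Proof.* Let $\mathcal G_\delta$ be the Green operator of the strip $|d|<\delta$, symmetric with respect to $m$. Then $p_\delta=\mathcal G_\delta e_\delta$, where the equilibrium measure $e_\delta$ lives on $\partial B$ and has mass $\operatorname{cap}(\delta)$ [11]. Put

$$
t(z)=\mathbb E_z\tau(\delta'),\qquad g(z)=\mathbb E_z\,p_{\delta'}(Z_{\tau(\delta)}).
$$

These functions are positive and even, and satisfy $\mathcal Lt=-1$ and $\mathcal Lg=0$. After rescaling by $\sqrt h$ about $(1,1)$, the operator $\mathcal L$ has bounded coefficients. The Harnack and interior gradient estimates then show that the oscillations of $t$ and $g$ on $B$ are $O(\sqrt h)(1+t(1,1))$ and $O(\sqrt h)\,g(1,1)$, respectively.

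Symmetry of the Green operator gives $\int t\,de_{\delta'}=\int p_{\delta'}\,dm$. By (11),

$$
t\sim t_*:=2\pi h/\operatorname{cap}(\delta')\qquad\text{on }B.
$$

In the strip $|d|<\delta$ we have $p_{\delta'}=g+\mathcal G_\delta e_{\delta'}$. Integrating against $e_\delta$ gives $\int g\,de_\delta=j$. Hence $g\sim j/\operatorname{cap}(\delta)$ on $B$.

Stopping at $\theta$ gives $t(z)=\mathbb E_z\theta+(1+o(1))\,t_*\,p_{\delta'}(z)$, uniformly in $z$. Evaluate this at $Z_{\tau(\delta)}$, average over the initial condition, and use (10):

$$
M(\delta')-M(\delta)=(1+o(1))\,t_*\int g(x,x)\hat\rho(x)\,dx+O(e^{o(1/h)}). \tag{15}
$$

Put $f=p_{\delta'}-p_\delta$. Splitting according to whether $T_B<\tau(\delta)$ gives

$$
g=(1+o(1))\frac j{\operatorname{cap}(\delta)}\,p_\delta+f.
$$

The $\hat\rho$-average of $p_\delta(x,x)$ tends to $1$. It remains to show that the average of $f(x,x)$ is $o(j/\operatorname{cap}(\delta))$.

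For $\delta<1$ this is immediate, since $j/\operatorname{cap}(\delta)\to1$ and $0\le f\le1-p_\delta$.

For $\delta>1$, write $G=G(\delta)$. Harmonicity of $p_{\delta'}$ gives $\mathcal E(f)=j=e^{(o(1)-G)/h}$. Since $f$ vanishes on $B$ and for $|d|\ge\delta'$, the standard bound on the principal Dirichlet eigenvalue gives

$$
\int f^2\,dm\le\sup_z\mathbb E_z\theta\cdot\mathcal E(f).
$$

The trace inequality applied to $fe^{-U/2h}$ now yields

$$
\int_{-2}^2f(x,x)^2e^{-2V(x)/h}\,dx\le e^{(o(1)-G)/h}.
$$

By Cauchy–Schwarz, the $\hat\rho$-average of $f(x,x)$ is at most $e^{(o(1)-G/2)/h}$; the range $|x|>2$ is negligible because $V(2)>H$. This bound is exponentially smaller than $j/\operatorname{cap}(\delta)=e^{(H-G+o(1))/h}$, because $G<2H$.

By Lemma 2 the right side of (14) is exponentially large. It therefore absorbs the last term of (15). ∎

**Proof of Theorem 2.** Part (a) follows by inserting Lemma 2 into (14).

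For (b), choose $\delta_1<\delta_2$ in $(0,2)$ such that $\delta_1<\delta<r\delta<\delta_2$ throughout the given interval. Minimizing $\lambda_\sigma$ is the same as minimizing

$$
[M(\delta)-M(\delta_1)]+[M(\delta_2)-M(r\delta)].
$$

Put $\delta=\delta_*+hx$ and divide by $\sqrt h\,e^{\Gamma(\delta_*)/h}$. By (a), the two brackets converge, locally uniformly in $x$, to

$$
\frac{A(\delta_*)}{\Gamma'(\delta_*)}\,e^{\Gamma'(\delta_*)x}\qquad\text{and}\qquad\frac{A(r\delta_*)}{|\Gamma'(r\delta_*)|}\,e^{r\Gamma'(r\delta_*)x}.
$$

Both brackets are nonnegative. The first increases in $\delta$ and the second decreases, so the minimizing $x$ stays bounded. It converges to the unique minimizer of the sum of the two exponentials, which is the coefficient of $h$ in (6). The depth follows from the middle case of (5). ∎

### C. FSLE spectra for fast regimes

We prove Theorem 3. Define

$$
J_n=\tfrac12\sum_{i<n}(\operatorname{sgn}y_i-\operatorname{sgn}y_i'),\qquad
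\Psi_n=\tfrac12\sum_{i<n}\bigl(\psi(y_i)-\psi(y_i')\bigr),\qquad S_n=J_n+\alpha\Psi_n,
$$

and interpolate $S$ linearly. The steps of $J$ are $0$ or $\pm1$. For $n\le n_0$ we have $J_n=0$ and $|\Psi_n|\le C$.

Let $\mathcal F_n$ be generated by the first $n$ signs of both orbits. We use the following standard properties of full-branch expanding maps; see [23] for the underlying spectral gap.

* For $n\ge n_0$, the conditional density $\rho_n$ of $(y_n,y_n')$ given $\mathcal F_n$ has a uniformly Lipschitz logarithm.
* Correlations between Lipschitz densities and piecewise Lipschitz observables decay exponentially. In particular,
$$
\mathbb E[(S_{n+i}-S_n)^2\mid\mathcal F_n]=vi+O(1),\qquad v=\tfrac12\sigma_0^2(1+\alpha^2).
$$
* Starting from any such density, $(J,\Psi)$ satisfies the invariance principle, with independent components of equal variance.

**The limit $\varepsilon\to0$.** In (3) we have $|x|\le C\varepsilon^{-1/3}$. While the rescaled separation $(x-x')/2\Delta$ is below $s$, the slow drift therefore changes it by $O(\varepsilon^{4/3}s)$ per revolution. So it converges to $S$ on bounded numbers of revolutions, up to its exit from $(-s,s)$.

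For small $\alpha$ and $\varepsilon$, a run of more than $4s+1$ revolutions with $\operatorname{sgn}y=1$ and $\operatorname{sgn}y'=-1$ forces this exit. Such a run has conditional probability bounded below. The exit times thus have uniform exponential tails, and their means converge at every continuity point of the limiting mean. Hence $\Lambda$ is the FSLE of $S$, apart from countably many $s$. We use this as its definition for all $s$. From now on $\tau$ refers to $S$.

**Proof of (a).** The path $J$ crosses non-integer levels transversally. By the tail bound, the mean passage times of $S$ converge to those of $J$ as $\alpha\to0$.

If $[s,rs]$ contains no integer, $|J|$ crosses it within a single step, in time $(r-1)s$. Otherwise $|J|$ first reaches an integer in $(s,rs)$. With conditional probability at least some $c_0>0$, its next step is zero, which adds one revolution to the minimal travel time $(r-1)s$. ∎

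**Proof of (b).** *Step 1: a Wald identity.* Put $\hat S_n=\mathbb E[S_n\mid\mathcal F_n]=J_n+\alpha\hat\Psi_n$. Inverse branches contract exponentially. Hence, given $\mathcal F_n$, the difference $S_n-\hat S_n$ is a function of $(y_n,y_n')$ with Lipschitz norm $O(\alpha)$. The stopping time $\nu(s)=\min\{n\ge n_0:|\hat S_n|\ge s\}$ therefore satisfies

$$
\nu(s-C\alpha)-1\le\tau(s)\le\nu(s+C\alpha). \tag{16}
$$

For $N\ge n\ge n_0$, decay of correlations gives

$$
\mathbb E[S_N^2\mid\mathcal F_n]=\hat S_n^2+2\hat S_n\,\mathbb E[S_N-S_n\mid\mathcal F_n]+v(N-n)+O(1). \tag{17}
$$

As $N\to\infty$, the conditional mean on the right stays bounded and tends to $\ell(\rho_n)+O(\alpha)$. Here

$$
\ell(\rho)=\sum_{i\ge0}\int\rho\,J_1\circ(\mathcal T\times\mathcal T)^i
$$

is a bounded linear functional on Lipschitz functions.

Write $\nu=\nu(s)$, and let $R=|\hat S_\nu|-s$ be the overshoot, which is bounded. Take expectations in (17) at $n=n_0$ and at $n=\nu\wedge N$, subtract, and let $N\to\infty$. Using $\alpha s=O(1)$ and the symmetry between the two orbits, we obtain

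$$
v\,\mathbb E(\nu-n_0)=s^2+4s\,\mathbb E\bigl[R+\ell(\rho_\nu);\ \hat S_\nu>0\bigr]+O(1). \tag{18}
$$

*Step 2: the overshoot.* Fix a large integer $K$ and put $\nu'=\nu(s-K)$. By the invariance principle, $\alpha\hat\Psi_{\nu'}$ converges in law to a variable $Y_u$, asymptotically independent of the sign of $\hat S_{\nu'}$. This variable is the second coordinate of a planar Brownian motion $(B_1,B_2)$ at the time when $|B_1|$ first reaches $u$. The martingale $\cosh(aB_1)e^{iaB_2}$ gives

$$
\mathbb E\,e^{iaY_u}=1/\cosh(au).
$$

In particular, $Y_u$ has a bounded density.

On $\{\hat S_{\nu'}>0\}$ put $K'=\lceil s-\hat S_{\nu'}\rceil\in\{K-1,K\}$. Let $\nu''$ be the first time after $\nu'$ at which $J$ has gained $K'$. The central limit theorem and ergodicity give $\limsup J_n=\infty$ almost everywhere. As the densities $\rho_n$ are uniformly bounded, $\nu''-\nu'$ is tight. So $\alpha\hat\Psi$ changes by $o(1)$ in probability between these times.

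Since $J$ is integer valued, $\hat S_{\nu'}-s\equiv\alpha\hat\Psi_{\nu'}-s\pmod1$. Because $Y_u$ has a bounded density, this quantity stays away from the integers in probability. Consequently, outside an event of vanishing probability,

$$
\nu=\nu'',\qquad R=\{\alpha\hat\Psi_{\nu'}-s\}+o(1),
$$

where braces denote the fractional part. By symmetry, the events $\{\hat S_\nu>0\}$ and $\{\hat S_{\nu'}>0\}$ both have probability $1/2$, and they differ by an event of vanishing probability.

*Step 3: the fast state at the exit.* Iterate $\mathcal T\times\mathcal T$ until $J$ first equals $1$. This defines an expanding map with countably many full branches and uniformly bounded distortion. Its transfer operator $\mathcal P$ has a spectral gap on Lipschitz functions, with an invariant density $\rho_\infty$. Hence

$$
\mathbb E[\ell(\rho_{\nu''})\mid\mathcal F_{\nu'}]=\ell(\mathcal P^{K'}\rho_{\nu'})\to\ell(\rho_\infty)
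$$

as $K\to\infty$, uniformly in $\rho_{\nu'}$.

*Step 4: the spectrum.* Insert Steps 2 and 3 into (18), letting $\alpha\to0$ and then $K\to\infty$. With (16), this gives

$$
v\,\mathbb E(\tau(s)-n_0)=s^2+2s\bigl(\mathbb E\{Y_u-s\}+\ell(\rho_\infty)\bigr)+o(s). \tag{19}
$$

The shifts by $C\alpha$ in (16) change the right side by only $O(1)$.

By Poisson summation, $D_u$ is the density of $Y_u$ modulo $1$. Therefore

$$
\frac d{ds}\mathbb E\{Y_u-s\}=D_u(s)-1.
$$

Subtracting (19) at $s$ from (19) at $rs$ yields

$$
v\,\mathbb E\bigl(\tau(rs)-\tau(s)\bigr)=2s\int_s^{s+w}D_u(t)\,dt+o(s).
$$

Since $D_u>0$, $\ln r\sim w/s$ and $v\to\sigma_0^2/2$, this proves (9).

Finally, $D_u$ is even, has period $1$, and is strictly decreasing on $[0,1/2]$, by the corresponding properties of dn. For $0<w<1$ and $0<t<1/2$, the point $t+w/2$ is farther from $\mathbb Z$ than $t-w/2$. Thus the average of $D_u$ over the window centred at $t$ strictly decreases on $(0,1/2)$. Its only minima are at half-integer centres. ∎

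## VI. Discussion

The results establish the troughs and peaks reported in [7] in explicit limits, and they modify the explanation given there in three ways.

First, the trough is not determined by the stationary density of the separation. That density has exponent $\min_cU$, which equals $\Gamma$ for $\delta\le1$. Just beyond $\delta=1$ it behaves like $H-(\delta-1)^2$, whereas $\Gamma\approx H-(\delta-1)^2/3$. On the right flank the growth time is dominated by rare pairs that reach the threshold, return to a common well, and must cross the barrier again. The function $\Phi$, which is the Agmon distance from $(1,1)$, counts both the outward and the return journey. The asymmetry gives

$$
\delta_*=1-\frac{r-1}{1+\sqrt3}+O\bigl((r-1)^2\bigr).
$$

For the general drift $ax(b^2-x^2)$, rescaling shows that $\delta_{\rm S}\to b\,\delta_*$, independently of $a$. This accords with the nearly linear dependence on $b$ seen in [7].

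Second, $\tau_K$ is the Eyring–Kramers asymptotic of the relaxation time $\tau_{\rm corr}$ of (4) [11]. Equation (6) thus gives $\lambda_\sigma(\delta_{\rm S})\,\tau_{\rm corr}\to\ln r$. The approximate equality of $1/\lambda_\sigma(\delta_{\rm S})$ and $\tau_{\rm corr}$ found in [7] does not persist for weak noise.

Third, the peaks measure the quantization of the steps. Theorem 3 applies to $\mathcal Ty=2y-\operatorname{sgn}y$, whose successive lobes are independent, so persistence of the fast regimes is not needed. In (9) persistence enters only through $\sigma_0$ and the normalization of $\alpha$. However persistent the lobes are, the modulation fades like $e^{-2\pi u}$, with $u=\alpha\delta/2\Delta$.

The height (8) agrees with the ballistic estimate of [7], but the peaks are spaced by $2\Delta$ rather than $\Delta$. With the value $\Delta\approx0.0307$ of [7] and $r=1.1$, the first two windows are $(0,0.056)$ and $(0.061,0.112)$. They contain the peaks observed there, at $0.0278$ and $0.0790$. The ratio $2.84$ of these positions is closer to $3$ than to the value $2$ predicted in [7].

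This last comparison is only indicative. Theorem 3 is proved for a fast map with a constant revolution time, and we have not extended it to the Lorenz flow. Theorems 1 and 2 do apply to the flow, provided $\sigma>0$, but with the initial law fixed and with $\varepsilon\to0$ taken before $k\to0$. The parameters of [7] lie outside the weak-noise range of (6), since there $h\approx0.057$ far exceeds $H-\Gamma(\delta_*)\approx0.001$. A description of the trough that is uniform as $r\to1$ and $h\to0$ remains open.
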